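# A short proof of the shape theorem for an infection among random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Put independent Poisson numbers of $A$-particles, with mean $\mu_A>0$, on the sites of $\mathbb Z^d$, and add a finite, nonzero number of $B$-particles at non-random sites. The particles perform independent continuous time simple random walks, with jump rate $D_A$ or $D_B$ according to their type. An $A$-particle becomes a $B$-particle as soon as it shares a site with one. Let $\widetilde B(t)$ be the set of sites visited by a $B$-particle up to time $t$, and let $B(t)=\widetilde B(t)+[-\frac12,\frac12]^d$. Kesten and Sidoravicius proved that $t^{-1}B(t)$ converges to a non-random convex set when $D_A=D_B>0$. We give a short, self-contained proof. It works directly with the hitting times of sites, and it yields the linear lower bound on the growth instead of assuming it. No multiscale analysis is needed.

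## 1. Introduction

This paper concerns the particle system of the abstract, in any dimension $d\ge1$. We call the $B$-particles *infected*. Our purpose is to reprove the main result of [KS2].

**Theorem 1** (Kesten and Sidoravicius). *Let $D_A=D_B>0$. There is a non-random compact convex set $B_0\subset\mathbb R^d$ such that, for each $0<\varepsilon<1$, with probability one*
$$
(1-\varepsilon)B_0\subset \frac1t B(t)\subset(1+\varepsilon)B_0\quad\text{for all large }t. \tag{1.1}
$$
*The set $B_0$ contains a neighborhood of the origin, and it is preserved by permutations and sign changes of the coordinates.*

**Remark 1.** The set $B_0$ does not depend on the initial $B$-particles. The proof also shows that almost surely, for all large $t$, every particle in $(1-\varepsilon)tB_0$ at time $t$ is infected; see the end of Section 5.

Since the work of Richardson [Ri], shape theorems have usually been derived from some form of subadditivity of hitting times. Examples are first-passage percolation [CD] and the frog model [AMP], [RS], which is the case $D_A=0$. When the healthy particles move there is an obstacle. The particles seen from a site at the moment it is first infected are not in equilibrium, and they are not independent of the time this took.

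Kesten and Sidoravicius overcame this in two long papers. In [KS1] they bounded $B(t)$ between two linearly growing cubes, using a multiscale argument for the inner one. Starting from these bounds, in [KS2] they found the speeds of auxiliary processes whose particles start in a half-space. They then showed that the full process has the same speeds, and recovered the shape from the speeds through the exposed points of $B_0$. Later multiscale proofs of linear growth cover random conductances [GS] and unequal jump rates [DS], and a renewal structure is available for $d=1$ [BR]. We know of no other proof of Theorem 1 in general dimension.

Here is our argument. Start with one infected particle at the origin, and let $T(x)$ be the first time the infection visits $x$. An estimate on a single scale shows that the infection covers distance $n$ in time $n^{1.1}$. This is slower than linear, but much faster than a random walk. Now remove all particles infected by time $T(x)$, and restore equilibrium by adding independent "ghost" particles. A second infection, started from $x$ in the restored system, is independent of $T(x)$. It may use the ghosts, but they stay close to the region already visited, and the true infection overruns that neighborhood in a short time. If the second infection starts after this short delay, the ghosts give it no advantage. Hence, for $|x|,|y|\le n$ and outside an event of very small probability,
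$$
T(x+y)\le T(x)+T'+n^{0.8}, \tag{1.2}
$$
where $T'$ is a copy of $T(y)$ which is independent of $T(x)$. Because the error is sublinear, (1.2) gives both linear growth and the limit shape.

Several ingredients are borrowed. The counting of infection chains in Lemma 1 and the steering towards a target in Lemma 2 are ideas from [KS1], and Lemma 3 is a weak variant of Theorem 3 there. That paper also announces, without proof, a nearly linear lower bound for unequal rates. The fact that undiscovered paths still form a Poisson process is used in [BR] and [DS]; see [LPY] for the general theory. Dauvergne and Sly [DS] also exploit the fact that discovered particles fall behind the front, and a depleted population is compared with a refilled one in [SA]. Inequalities like (1.2) occur for other models in [BG] and [BCC]. The passage from a crude bound to linear growth by subadditivity is familiar from the frog model. The variance argument in Lemma 7 is due to Kesten and Hammersley (see [Ha]) and is used in [KS2] as well. What appears to be new is the proof of (1.2) for this model, together with the observation that it needs only a superdiffusive lower bound.

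**Remark 2.** The assumption $D_A=D_B$ lets us choose the paths of the particles without knowing their types. We use this throughout, and we make no claim about unequal rates.

We end with some notation. The Euclidean norm is $|\cdot|$, the $L^p$ norm of a random variable is $\|\cdot\|_p$, and $\mathcal C(a)=\{x\in\mathbb Z^d:|x|\le a\}$. The positive constants $c,K,K_p$ may change from line to line, while $C_1,C_2$ are fixed. Unless stated otherwise they depend only on $d$, $\mu_A$ and the index $p$.

An event depending on a real number $n\ge1$ holds *with overwhelming probability* (w.o.p.) if, for every $q$, its complement has probability $O(n^{-q})$, uniformly in the sites and times which appear as parameters. An intersection of polynomially many such events again holds w.o.p. In proving such statements we always take $n$ large.

## 2. Two crude growth estimates

By a change of time scale we take $D_A=D_B=1$, and we write $\mu=\mu_A$. We identify a particle with its right-continuous path $w:[0,\infty)\to\mathbb Z^d$. Let $P_z$ be the law of the walk started at $z$. The initial $A$-particles form a Poisson process $\omega$ on path space, with intensity
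$$
\Lambda=\mu\sum_{z\in\mathbb Z^d}P_z .
$$
Counting measure is invariant for the walk. Therefore $\Lambda$ and the law of $\omega$ are invariant under the space-time shifts $w\mapsto w(s+\cdot)-z$, $s\ge0$. *Until Section 5 there is a single initial $B$-particle $\xi$, which has law $P_0$ and is independent of $\omega$.*

A *chain* from $v$ to $w$ during $[s,t]$ consists of particles $v=w_0,w_1,\dots,w_k=w$, with $k\ge0$, and times $s=t_0\le t_1\le\dots\le t_k\le t$ such that
$$
w_{i-1}(t_i)=w_i(t_i),\qquad 1\le i\le k. \tag{2.1}
$$
A particle is infected at time $t$ if there is a chain from $\xi$ to it during $[0,t]$. By Lemma 1 below, only finitely many particles are infected in bounded time, so this agrees with the dynamics in the abstract. In the same way we can start an infection from another particle, at another time, or in another collection of paths. We put
$$
T(x)=\inf\{t:x\in\widetilde B(t)\}.
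$$

We quote only the following standard results. The first is the Mecke equation [LP, Chapter 4]. The second is Burkholder's square function inequality [Bu], combined with Minkowski's inequality. The third consists of the local central limit theorem and the usual exponential maximal bound; see [LL].

**Theorem A.** *Let $\Pi$ be a Poisson process with $\sigma$-finite, non-atomic intensity $\lambda$ on a standard Borel space. For measurable $f\ge0$,*
$$
E\sum f\big(u_1,\dots,u_k;\Pi\setminus\{u_1,\dots,u_k\}\big)=\int Ef(u_1,\dots,u_k;\Pi)\,\lambda(du_1)\cdots\lambda(du_k),
$$
*where the sum is over ordered $k$-tuples of distinct points of $\Pi$.*

**Theorem B.** *For $p\ge2$ and martingale differences $\Delta_1,\dots,\Delta_m$,*
$$
\|\Delta_1+\dots+\Delta_m\|_p\le K_p\sqrt m\,\max_j\|\Delta_j\|_p .
$$

**Lemma C.** *Let $S$ be a simple random walk from the origin with jump rate 1 or 2. Then*
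$$
P\{S(a^2)=z\}\ge ca^{-d}\quad\text{for large $a$ and }z\in\mathcal C(a), \tag{2.2}
$$
$$
P\Big\{\sup_{s\le t}|S(s)|\ge a\Big\}\le Ke^{-ca^2/t}\quad\text{for }0<a\le t. \tag{2.3}
$$

The upper bound on the growth is a first moment computation.

**Lemma 1.** *Let $C_1=e(2\mu+1)$. For each $t$, almost surely only finitely many particles are infected at time $t$, and*
$$
P\{\widetilde B(t)\not\subset\mathcal C(C_1t)\}\le(1+\mu)e^{-t}.
$$

*Proof.* Call a chain *reduced* if its particles are distinct, $t_1<\dots<t_k$, and each nonzero $t_i$ is a jump time of $w_{i-1}$ or of $w_i$. If $w$ is infected at time $s$, then there is a reduced chain from $\xi$ to $w$ during $[0,s]$. To see this, take a chain with minimal $k$. For $i=1,2,\dots$ in turn, replace $t_i$ by the first time $\ge t_{i-1}$ at which $w_{i-1}$ and $w_i$ coincide. A repeated particle, or a tie $t_i=t_{i+1}$ with $i\ge1$, would allow us to shorten the chain. So the resulting chain is reduced.

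For a reduced chain from $\xi$ during $[0,t]$, let $\Pi_i$ be the set of jump times of $w_i$, put $t_{k+1}=t$, and define
$$
J=\sum_{i=0}^k\#\big(\Pi_i\cap(t_i,t_{i+1}]\big).
$$
Let $\Xi$ be the sum of $e^J$ over all these chains. At most $\Xi$ particles are infected at time $t$, and $e^{|x|}\le\Xi$ for every $x\in\widetilde B(t)$. By Markov's inequality it suffices to show that
$$
E\,\Xi\le(1+\mu)e^{(C_1-1)t}. \tag{2.4}
$$

Apply Theorem A to $w_1,\dots,w_k$. Given the increments of the paths and the times $t_i$, exactly one choice of the starting points of $w_1,\dots,w_k$ satisfies (2.1). Hence the chains with $k$ links and $t_1>0$ contribute
$$
\mu^k\,E\sum_{0<t_1<\dots<t_k\le t}e^J\prod_{i=1}^k\mathbf 1\{t_i\in\Pi_{i-1}\cup\Pi_i\}, \tag{2.5}
$$
where now $\Pi_0,\dots,\Pi_k$ are independent rate one Poisson processes. There are $2^k$ ways to assign each $t_i$ to $\Pi_{i-1}$ or $\Pi_i$. For each of them, apply Theorem A to the jump times. The $k$ added points raise $J$ by at most $k$, and without them $J$ is Poisson with mean $t$. Thus (2.5) is at most
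$$
\frac{(2e\mu t)^k}{k!}\,e^{(e-1)t}.
$$
In the same way, the chains with $k+1$ links and $t_1=0$ contribute at most $\mu$ times this amount. Summing over $k\ge0$ gives (2.4). ∎

For the lower bound we follow one infected particle at a time, and we switch to another whenever this brings us closer to a target. The resulting drift is only a small negative power of $n$, but that is enough.

**Lemma 2.** *W.o.p., $\mathcal C(n)\subset\widetilde B(n^{1.1})$ and all particles which start in $\mathcal C(n)$ are infected at time $n^{1.1}$.*

*Proof.* Let the *target* be a path which starts at some $x\in\mathcal C(n)$, is independent of $(\xi,\omega)$, and is either constant or a rate one walk. It takes no part in the infection. We show that w.o.p. it meets an infected particle by time $n^{1.1}$. Summing the failure probabilities over $x$ then proves the lemma: constant targets give the first assertion, and moving targets give the second by Theorem A.

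**Step 1.** We first describe the pursuit. Put
$$
\ell=\lceil n^\delta\rceil,\qquad R=\ell^{d+3},\qquad M=R^{d+2},\qquad m=\lceil3n\ell^{d+1}\rceil,
$$
where $\delta=\delta(d)>0$ is so small that $M\le n^{0.01}$ for large $n$. Then $m\le4n^{1.01}$.

The pursuit proceeds in rounds. One infected particle, initially $\xi$, is the *carrier*. At the start of a round let $Y$ be the position of the carrier minus that of the target.

(a) If $Y=0$, the pursuit stops in success.

(b) If $0<|Y|\le R$, the round lasts $R^2$ units of time and the carrier is kept.

(c) If $|Y|>R$, choose a *helper*: a particle of $\omega$, other than the carrier, within distance $\ell$ of the carrier. If there is none, the pursuit stops in failure. Otherwise the round lasts $\ell^2+1$ units of time. At its end the helper becomes the carrier if the two have met during the round and the helper is now closer to the target.

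To be definite, we number the particles at time 0, independently of their increments, and choose the helper with the lowest number. Rounds start at integer-valued stopping times. Given the past, the carrier, the helper and the target therefore move independently during a round, with their usual laws.

The first $m$ rounds take time at most $mR^2\le n^{1.1}$. By Lemma 1, w.o.p. the carrier stays in $\mathcal C(C_1n^{1.1})$ during this time. The number of particles of $\omega$ within distance $\ell$ of a given site at a given time is Poisson with mean at least $\mu\ell$. So w.o.p. this number is at least 2 for all sites of $\mathcal C(C_1n^{1.1})$ and all integer times up to $n^{1.1}$. Hence w.o.p. there is no failure in the first $m$ rounds. It remains to show that w.o.p. fewer than $m$ rounds are played.

**Step 2.** Let $V(y)=|y|+M\mathbf 1\{y\ne0\}$, and let $Y'$ be the value of $Y$ after a round has been played. We claim that, conditionally on the past at the start of that round,
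$$
EV(Y')-V(Y)\le-\ell^{-d-1}. \tag{2.6}
$$
Let $U$ be the increment during the round of the old carrier, minus that of the target.

In case (b) we have $Y'=Y+U$ and $E|U|\le2R$, and $P\{Y'=0\}\ge cR^{-d}$ by (2.2). So the left side of (2.6) is at most $2R-cR^2\le-1$.

In case (c) we have $EU=0$ and $E|U|^2\le2(\ell^2+1)$. Hence
$$
E|Y+U|\le\big(|Y|^2+E|U|^2\big)^{1/2}\le|Y|+\frac{\ell^2+1}{R}\le|Y|+2\ell^{-d-1}.
$$
Let $G$ be the following event. The carrier and the helper are at the same site after $\ell^2$ units of time. In the remaining unit the carrier and the target stand still, while the helper jumps exactly once, to a neighboring site as close as possible to the target. By (2.2), $P\{G\}\ge c\ell^{-d}$.

A unit step which reduces a coordinate of largest modulus shortens a nonzero lattice vector by at least $1/(2\sqrt d)$. So on $G$ either $|Y'|\le|Y+U|-1/(2\sqrt d)$, or $Y+U=0$ and $V(Y')=0$. Since $|Y'|\le|Y+U|$ always holds,
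$$
V(Y')\le|Y+U|+M-\frac{\mathbf 1_G}{2\sqrt d}.
$$
The left side of (2.6) is therefore at most $2\ell^{-d-1}-c\ell^{-d}$. This proves the claim.

**Step 3.** Let $V_j$ be the value of $V(Y)$ after $j$ rounds, kept constant once the pursuit has stopped. Let $\Delta_j$ be $V_j$ minus its conditional expectation given the past at the end of round $j-1$.

The change $|V_j-V_{j-1}|$ is at most $M+\ell$ plus the number of jumps made in round $j$ by the carrier, the helper and the target. Conditionally on the past, this number is Poisson with mean at most $3M$. Thus $\|\Delta_j\|_p\le K_pM$.

If $m$ rounds are played, then (2.6) and $V_0\le2n$ give
$$
\Delta_1+\dots+\Delta_m\ge V_m-V_0+m\ell^{-d-1}\ge n.
$$
By Theorem B this has probability at most $(K_p\sqrt m\,M/n)^p=O(n^{-0.4p})$. Since $p$ is arbitrary, the proof is complete. ∎

Lemma 2 shows that $P\{T(x)>a^{1.1}\}=O(a^{-q})$ for every $q$, uniformly for $x\in\mathcal C(a)$. In particular all $T(x)$ are almost surely finite, and
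$$
\|T(x)\|_p\le K_p|x|^{1.1},\qquad p\ge1. \tag{2.7}
$$

## 3. A subadditivity relation for the hitting times

In this section we prove (1.2). We use a time horizon $N$, a distance $b$ and a delay $r$, given by
$$
N=n^{1.2},\qquad b=n^{0.7},\qquad r=n^{0.8}.
$$
They are chosen so that a walk moves much less than $b$ in time $N$, while the infection moves much more than $b$ in time $r$.

Call a path *tame* if the set of sites it visits during $[0,N]$ has diameter at most $b$. Then
$$
\text{w.o.p., $\xi$ and all particles of $\omega$ which visit $\mathcal C(n^2)$ during $[0,N]$ are tame.} \tag{3.1}
$$
Indeed, $P\{\xi\text{ is not tame}\}\le K\exp(-cn^{0.2})$ by (2.3). By summing over starting points, we see that the expected number of particles of $\omega$ which are not tame and visit a given site during $[0,N]$ equals
$$
\mu\,E\big[\#\xi([0,N]);\ \xi\text{ is not tame}\big].
$$
By the Cauchy–Schwarz inequality this is at most $KN\exp(-cn^{0.2})$, and (3.1) follows.

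The next lemma says that after a delay $r$ the infection has taken over everything near the visited region.

**Lemma 3.** *W.o.p. the following statements hold for all $s\le n^{1.1}$.*

(i) *Every site within distance $b$ of $\widetilde B(s)$ belongs to $\widetilde B(s+r)$.*

(ii) *Every particle of $\omega$ which is within distance $b$ of $\widetilde B(s)$ at some time in $[0,N]$ is infected at time $s+r$.*

*Proof.* For $v\in\omega\cup\{\xi\}$ and an integer $j\in[0,N]$, consider the infection in $\omega\cup\{v\}$ started from $v$ alone at time $j$. Call $(v,j)$ *good* if by time $j+(3b)^{1.1}$ this infection has visited all sites of $v(j)+\mathcal C(3b)$, and has reached all particles of $\omega$ which were at these sites at time $j$.

Let $\pi_n$ be the probability that the event of Lemma 2 fails when $n$ is replaced by $3b$. By shift invariance, $(\xi,j)$ is good with probability $1-\pi_n$. By Theorem A and shift invariance, the expected number of $v\in\omega$ with $v(j)=z$ for which $(v,j)$ is not good equals $\mu\pi_n$. So w.o.p. all pairs with $v(j)\in\mathcal C(n^2)$ are good. We may also assume that the event in (3.1) occurs and, by Lemma 1, that $\widetilde B(n^{1.1})\subset\mathcal C(n^2-b)$.

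Let $s\le n^{1.1}$ and $j=\lceil s\rceil$. Suppose that $z\in\widetilde B(s)$ and $|z'-z|\le b$. Some particle $v$, infected at time $s$, has visited $z$ by that time. Since $v$ is tame, $|v(j)-z|\le b$. So $(v,j)$ is good and $|z'-v(j)|\le2b$. A particle $w\in\omega$ which visits $z'$ during $[0,N]$ is also tame, so $|w(j)-v(j)|\le3b$. Hence $z'$ is visited, and $w$ is infected, by time $j+(3b)^{1.1}\le s+r$. ∎

We now come to the main step.

**Proposition 4.** *Let $x,y\in\mathcal C(n)$. On an enlarged probability space there is a random variable $T'$, distributed like $T(y)$ and independent of $T(x)$, such that w.o.p.*
$$
T(x+y)\le T(x)+T'+n^{0.8}. \tag{3.2}
$$

*Proof.* Write $\tau=T(x)$, and let $I$ be the set of particles of $\omega$ which are infected at time $\tau$. By Lemmas 1 and 2, $I$ is almost surely finite. In Steps 1 and 2 we condition on $\xi$.

**Step 1.** We first determine what $I$ reveals about the other particles. For a finite set $\eta$ of paths, run the infection from $\xi$ in $\eta\cup\{\xi\}$. Let $\tau(\eta)$ be the time at which it first visits $x$. Let $H(\eta)$ be the set of all paths which, at some time $t\le\tau(\eta)$, are at the position of a particle that is infected at time $t$ in this system. Call $\eta$ *admissible* if $\tau(\eta)<\infty$ and $\eta\subset H(\eta)$. For finite $\eta\subset\omega$ we claim that
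$$
I=\eta\quad\Longleftrightarrow\quad\eta\text{ is admissible and }(\omega\setminus\eta)\cap H(\eta)=\emptyset, \tag{3.3}
$$
and that in this case $\tau=\tau(\eta)$.

If $I=\eta$, then all chains from $\xi$ during $[0,\tau]$ lie in $\eta\cup\{\xi\}$. So the two infections agree up to time $\tau$. This gives $\tau(\eta)=\tau$ and $\omega\cap H(\eta)=\eta$.

Conversely, assume the right side of (3.3). In a chain from $\xi$ during $[0,\tau(\eta)]$, the first particle from $\omega\setminus\eta$ would belong to $H(\eta)$. So no such particle occurs, and the two infections agree up to time $\tau(\eta)$. This gives $\tau=\tau(\eta)$ and $I=\eta\cap H(\eta)=\eta$.

**Step 2.** Next we restore equilibrium. Let $\omega^*$ be a copy of $\omega$, independent of $(\xi,\omega)$, and set
$$
\omega'=(\omega\setminus I)\cup\big(\omega^*\cap H(I)\big).
$$
By (3.3) and Theorem A, for measurable $f,g\ge0$,
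$$
E[f(I)g(\omega')]=\sum_{k\ge0}\frac1{k!}\int f(\eta)\,E\Big[g\big(\omega\cup(\omega^*\cap H(\eta))\big);\ \omega\cap H(\eta)=\emptyset\Big]\,\Lambda(dw_1)\cdots\Lambda(dw_k),
$$
where the integral is over admissible $\eta=\{w_1,\dots,w_k\}$.

For a fixed set $H$, the process $(\omega\setminus H)\cup(\omega^*\cap H)$ has the law of $\omega$ and is independent of $\omega\cap H$. The expectation under the integral therefore equals $P\{\omega\cap H(\eta)=\emptyset\}\,Eg(\omega)$. Comparing with the case $g=1$, we find
$$
E[f(I)g(\omega')]=Ef(I)\,Eg(\omega).
$$
Thus $\omega'$ has the law of $\omega$ and is independent of $(\xi,I)$. In particular it is independent of $\tau$.

Let $\xi'$ be a further walk, with increments independent of everything else, which starts at $x$ at time $\tau+r$. Start a second infection from $\xi'$ at that time, in $\omega'\cup\{\xi'\}$. Let $\tau+r+T'$ be the time at which it first visits $x+y$. By shift invariance, the conditional law of $T'$ given $\tau$ is the law of $T(y)$.

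**Step 3.** It remains to compare the two infections. Call $\xi'$ and the particles of $\omega^*\cap H(I)$ *ghosts*. All other particles of $\omega'$ belong to $\omega$.

By Lemma 2, w.o.p. $\tau\le n^{1.1}$ and $T'\le n^{1.1}$, so that $\tau+r+T'\le N$. By Lemma 1, w.o.p. $\widetilde B(\tau)\subset\mathcal C(n^2)$. Every path of $H(I)$ visits $\widetilde B(\tau)$ by time $\tau$, and $\xi'$ starts in $\widetilde B(\tau)$. Applying (3.1) to $\omega^*$ and (2.3) to $\xi'$, we see that w.o.p.
$$
\text{every ghost stays within distance $b$ of $\widetilde B(\tau)$ up to time $N$.} \tag{3.4}
$$
Assume that all these events occur, as well as the event of Lemma 3, which we use with $s=\tau$.

Take a chain $\xi'=w_0,\dots,w_k$ of the second infection during $[\tau+r,\tau+r+T']$, with $w_k(\tau+r+T')=x+y$. Let $w_i$ be the last ghost in it.

If $i=k$, then $x+y$ is within distance $b$ of $\widetilde B(\tau)$ by (3.4). Lemma 3(i) gives $T(x+y)\le\tau+r$.

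If $i<k$, then $w_{i+1}$ belongs to $\omega$ and meets a ghost at the time $t_{i+1}\in[\tau+r,N]$. By (3.4) and Lemma 3(ii), $w_{i+1}$ is already infected in the true process at time $\tau+r$. The rest of the chain lies in $\omega$, so the true infection follows it and visits $x+y$ by time $\tau+r+T'$.

In both cases (3.2) holds. ∎

## 4. From subadditivity to linear growth

We now improve the exponent $1.1$ to $1$. In the setting of Proposition 4, let $Z=n^{0.8}+T(x+y)\mathbf 1\{\text{(3.2) fails}\}$. By (2.7) and the Cauchy–Schwarz inequality,
$$
T(x+y)\le T(x)+T'+Z,\qquad\|Z\|_p\le K_pn^{0.8}\quad\text{for all }p\ge1. \tag{4.1}
$$

**Lemma 5.** *For all $p\ge1$ and $x\in\mathbb Z^d$,*
$$
\|T(x)\|_p\le K_p|x|. \tag{4.2}
$$
*Moreover, there is a constant $C_2$ such that w.o.p. $T(x)\le C_2n$ for all $x\in\mathcal C(n)$.*

*Proof.* Let $a_k$ be the maximum of $\|T(x)\|_p$ over the lattice points of $[-2^k,2^k]^d$. It is finite by (2.7). Each lattice point of $[-2^{k+1},2^{k+1}]^d$ is a sum of two such points, so (4.1) gives
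$$
a_{k+1}\le2a_k+K_p2^{0.8k}.
$$
Hence $2^{-k}a_k$ is bounded, which proves (4.2).

Now let $x\in\mathcal C(n)$ and $k=\lceil n^{0.2}\rceil$. For $0\le i\le k$, obtain $x_i\in\mathcal C(n)$ from $ix/k$ by rounding each coordinate towards zero. Then $|x_i-x_{i-1}|\le2n^{0.8}$. Let $T_1,\dots,T_k$ be independent of each other and of the process, with $T_i$ distributed like $T(x_i-x_{i-1})$. By Proposition 4, for every $q$,
$$
P\{T(x_i)>t\}\le P\{T(x_{i-1})+T_i+n^{0.8}>t\}+O(n^{-q}),
$$
uniformly in $t\in\mathbb R$. We use this for $i=k,k-1,\dots,1$, each time conditioning on $T_{i+1},\dots,T_k$, and obtain
$$
P\{T(x)>t\}\le P\{T_1+\dots+T_k+kn^{0.8}>t\}+O(kn^{-q}).
$$
By (4.2), the variable $T_1+\dots+T_k+kn^{0.8}$ has mean at most $Kn$. By (4.2) and Theorem B, its deviation from the mean has $L^p$ norm at most $K_pn^{0.9}$. So w.o.p. it is at most $(K+1)n$. Take $C_2=K+1$ and sum over $x$. ∎

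This recovers the linear lower bound of [KS1]. It also shows that nearby sites are reached at nearby times.

**Corollary 6.** *Fix $0<\varepsilon\le1$. Almost surely, for all large integers $n$,*
$$
|T(x)-T(x')|\le(C_2+1)\varepsilon n\quad\text{whenever }x,x'\in\mathcal C(n),\ |x-x'|\le\varepsilon n.
$$

*Proof.* Apply Proposition 4 with $y=x'-x$. By Lemma 5, w.o.p. $T'\le C_2\varepsilon n$. Hence w.o.p. $T(x')\le T(x)+(C_2+1)\varepsilon n$. Now sum over the ordered pairs $(x,x')$ and use the Borel–Cantelli lemma. ∎

## 5. Proof of the shape theorem

We first prove convergence along dyadic sequences, by the argument of Kesten and Hammersley. Averaging two independent copies of a variable lowers its second moment by half its variance. Since second moments cannot become negative, the variances along the sequence must be summable.

**Lemma 7.** *There is a non-random norm $\nu$ on $\mathbb R^d$, invariant under permutations and sign changes of the coordinates, such that for each $x\in\mathbb Z^d$*
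$$
2^{-k}T(2^kx)\to\nu(x)\quad\text{almost surely}.
$$

*Proof.* Fix $x$ and put $X_k=2^{-k}T(2^kx)$. In this paragraph $K$ may depend on $x$. By (4.1) and (4.2),
$$
0\le X_{k+1}\le\tfrac12(X_k+X_k')+Z_k,\qquad\|Z_k\|_2\le K2^{-k/5},\qquad\|X_k\|_2\le K,
$$
where $X'_k$ is an independent copy of $X_k$. Taking first and second moments gives
$$
EX_{k+1}\le EX_k+K2^{-k/5},\qquad EX_{k+1}^2\le EX_k^2-\tfrac12\operatorname{Var}X_k+K2^{-k/5}.
$$
The first inequality shows that $EX_k$ has a limit, which we call $\nu(x)$. The second shows that $\sum_k\operatorname{Var}X_k<\infty$. Hence $X_k\to\nu(x)$ almost surely.

By its definition, $\nu$ has the symmetries of the lattice and satisfies $\nu(2x)=2\nu(x)$. Taking expectations in (4.1), applied to $2^kx$ and $2^ky$, gives $\nu(x+y)\le\nu(x)+\nu(y)$. For integers $1\le j\le2^k$ it follows that
$$
2^k\nu(x)=\nu(2^kx)\le\nu(jx)+(2^k-j)\nu(x)\le2^k\nu(x).
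$$
So $\nu(jx)=j\nu(x)$. Finally, $|x|/C_1\le\nu(x)\le K|x|$ by Lemma 1 and (4.2). Thus $\nu$ extends by homogeneity to $\mathbb Q^d$, where it is Lipschitz, and then by continuity to a norm on $\mathbb R^d$. ∎

**Proof of Theorem 1.** We take
$$
B_0=\{u\in\mathbb R^d:\nu(u)\le1\}.
$$
By Lemma 7 this set is compact and convex, contains a neighborhood of the origin, and has the required symmetries.

**Step 1.** We show that almost surely
$$
T(x)/\nu(x)\to1\quad\text{as }|x|\to\infty. \tag{5.1}
$$
Fix an integer $L\ge\sqrt d$. Given a site $x$ far from the origin, choose $k$ with $L2^{k-1}<|x|\le L2^k$. Obtain $z$ from $2^{-k}x$ by rounding each coordinate towards zero. Then $z\in\mathcal C(L)$ and $|x-2^kz|\le\sqrt d\,2^k$. We have
$$
|T(x)-\nu(x)|\le|T(x)-T(2^kz)|+|T(2^kz)-\nu(2^kz)|+\nu(2^kz-x).
$$
Almost surely, for all large $|x|$, each term on the right is at most $K2^k$, with $K$ independent of $L$. For the first term use Corollary 6 with $n=L2^k$ and $\varepsilon=\sqrt d/L$. For the second use Lemma 7 for the finitely many $z\in\mathcal C(L)$. For the third use that $\nu$ is a norm. Therefore
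$$
\limsup_{|x|\to\infty}\frac{|T(x)-\nu(x)|}{|x|}\le\frac{6K}{L}.
$$
Since $L$ is arbitrary, (5.1) follows.

**Step 2.** Now allow initial $B$-particles $\xi_1,\dots,\xi_j$ at arbitrary sites $z_1,\dots,z_j$. In any infection chain we may discard everything before the last initial $B$-particle that occurs in it. Hence the first time the infection visits $x$ is $\min_iT^{(i)}(x)$, where $T^{(i)}$ is computed from $\xi_i$ and $\omega$ alone. The family $\{T^{(i)}(z_i+x)\}_x$ has the same law as $\{T(x)\}_x$. So each $T^{(i)}$ is almost surely finite and satisfies (5.1). The same then holds for the minimum, which we now denote by $T$.

**Step 3.** Let $0<\varepsilon<1$. By (5.1) there is almost surely a finite $\Gamma$ such that
$$
|T(x)-\nu(u)|\le\frac\varepsilon3\nu(u)+\Gamma\quad\text{whenever }x\in\mathbb Z^d,\ u\in x+[-\tfrac12,\tfrac12]^d.
$$
Consider such a pair $x,u$, and let $t>3\Gamma/\varepsilon$. If $\nu(u)\le(1-\varepsilon)t$, then
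$$
T(x)\le(1+\varepsilon/3)(1-\varepsilon)t+\Gamma<t.
$$
If $\nu(u)>(1+\varepsilon)t$, then
$$
T(x)\ge(1-\varepsilon/3)(1+\varepsilon)t-\Gamma>t.
$$
These are the two inclusions in (1.1). ∎

To obtain the last assertion of Remark 1, apply Lemma 3(ii) with $n=\lceil t\rceil$ and $s=t-n^{0.8}$. By the Borel–Cantelli lemma, almost surely for all large $t$, every particle located in $\widetilde B(s)$ at time $t$ is infected at time $t$. Since $s/t\to1$, Theorem 1 shows that $\widetilde B(s)$ contains all sites of $(1-\varepsilon)tB_0$ for large $t$.
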